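\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\title[The Integral Test for Perpetual Integrals]{A Short Proof of the Integral Test for Perpetual Integrals of L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\xi$ be a L\'evy process with local times and finite positive mean, and let $f\geq 0$ be locally integrable. D\"oring and Kyprianou showed that $\int_0^\infty f(\xi_s)\,ds$ is almost surely finite if $\int^\infty f(x)\,dx<\infty$, and almost surely infinite otherwise. We give a short proof that needs neither fluctuation theory nor a renewal theorem. It rests on a telescoping identity, a second moment bound and the Hewitt--Savage 0-1 law.
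\end{abstract}

\maketitle

A L\'evy process $\xi$ with mean $\mu\in(0,\infty)$ grows like $\mu t$, so one expects the perpetual integral $\int_0^\infty f(\xi_s)\,ds$ to converge exactly when $f$ is integrable at $+\infty$. For monotone $f$ this follows from the law of large numbers. For general $f$ it is less clear, since $f$ may be concentrated on small sets over which the path can jump.

\smallskip
The purpose of this note is to give an elementary proof of the following theorem.

\begin{theorem}[D\"oring/Kyprianou \cite{DK}]\label{theorem}
Let $\xi$ be a real-valued L\'evy process with local times and with $\mu=\E[\xi_1]\in(0,\infty)$. For every measurable and locally integrable $f:\R\to[0,\infty)$,
\begin{align}
\P\Big(\int_0^\infty f(\xi_s)\,ds<\infty\Big)=1\qquad&\Longleftrightarrow\qquad \int^\infty f(x)\,dx<\infty,\tag{T1}\\
\P\Big(\int_0^\infty f(\xi_s)\,ds<\infty\Big)=0\qquad&\Longleftrightarrow\qquad \int^\infty f(x)\,dx=\infty.\tag{T2}
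\end{align}
\end{theorem}

As in \cite{DK}, local times are occupation densities with respect to Lebesgue measure. Compound Poisson processes, which are excluded explicitly there, do not have them. We know of two earlier proofs, and ours relates to them as follows.

\smallskip
(i) D\"oring/Kyprianou \cite{DK} start $\xi$ from the stationary overshoot distribution, whose existence comes from fluctuation theory (Bertoin/Savov \cite{BS}). The total local times at positive levels are then identically distributed, and Jeulin's lemma applies. Their proof also uses the Hewitt--Savage 0-1 law, the Kesten--Bretagnolle theorem on hitting points, and the boundedness of the potential density.

\smallskip
(ii) Kolb/Savov \cite{KS} prove a more general criterion in terms of transient sets, which Baguley/D\"oring/Kyprianou \cite{BDK} extend to standard Markov processes. To recover Theorem \ref{theorem}, Kolb and Savov show that the potential density is bounded away from zero near $+\infty$, again by the convergence of overshoots. They also show that the theorem can fail without local times.

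\smallskip
(iii) In the proof below, overshoots are replaced by the inequality of Lemma \ref{telescope}, which comes from telescoping a primitive of the integrand along the path. We do not use Jeulin's lemma, the distribution of local times, the Kesten--Bretagnolle theorem or transient sets, and the one potential estimate we need is proved from the definition of local times. The use of the Hewitt--Savage law and the first moment argument for sufficiency are taken from \cite{DK}. Both are carried out in full here.

\begin{rem}
Each hypothesis has one role in the proof. Local times give the moment bounds of Lemma \ref{moments}, positivity of $\mu$ gives $\xi_t\to+\infty$, and finiteness of $\mu$ gives $\int_0^\infty\P(\xi_1>x)\,dx<\infty$.
\end{rem}

\section*{Proof of Theorem \ref{theorem}}

We write $\P^x$ for the law of the process started at $x$, with $\P=\P^0$. Paths are c\`adl\`ag and the filtration satisfies the usual conditions. For Borel functions $g\geq0$ and Borel sets $B$ put
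\begin{align*}
I(g)=\int_0^\infty g(\xi_s)\,ds,\qquad U(B)=\E[I(1_B)],\qquad \|g\|_1=\int_\R g(x)\,dx.
\end{align*}
Existence of local times means that, almost surely, the occupation measure $B\mapsto I(1_B)$ vanishes on all Lebesgue null sets. In particular we may take $f$ to be Borel.

Besides the strong Markov property we use two textbook facts. First, $\xi_t\to+\infty$ almost surely by the law of large numbers, and a L\'evy process with $|\xi_t|\to\infty$ has $U(B)<\infty$ for bounded $B$ (Theorem 35.4 of \cite{Sato}). Second, an event that is determined by an iid sequence and is invariant under permutations of finitely many terms has probability $0$ or $1$ (Hewitt/Savage \cite{HS}).

\medskip
The following bounds are classical, and we include their proof for completeness. The first says that $U$ has a bounded density (compare Theorem II.16 of \cite{Bertoin}), and the second comes from Kac's moment formula (see \cite{FP}).

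\begin{lemma}\label{moments}
There is a constant $C<\infty$ such that, for all $x\in\R$ and all Borel $g\geq 0$,
\begin{align*}
\E^x[I(g)]\leq C\|g\|_1\qquad\text{and}\qquad \E^x[I(g)^2]\leq 2C^2\|g\|_1^2.
\end{align*}
\end{lemma}

\begin{proof}
Let $R=\{\xi_t:t\geq0\}$ and $p(y)=\P(y\in R)$. By right-continuity, a path started at $0$ spends positive time in $R\cap[-1,1]$, so almost surely this set is not Lebesgue null. Its expected measure $c=\int_{-1}^1p(y)\,dy$ is therefore positive.\footnote{The set $R$ is Borel, as it differs from its closure by a countable set. Fubini's theorem applies because $\{(y,\omega):y\in R(\omega)\}$ is the projection of the measurable set $\{(t,y,\omega):\xi_t(\omega)=y\}$, and so is measurable for the completed product measure.}

Started at $x-y$, the process hits $x$ with probability $p(y)$, so the strong Markov property gives $p(y)\E^x[I(g)]\leq\E^{x-y}[I(g)]$. Integrating over $y\in[-1,1]$,
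\begin{align*}
c\,\E^x[I(g)]\leq\int_\R g(z)\,U\big([z-x-1,z-x+1]\big)\,dz\leq U\big([-2,2]\big)\|g\|_1,
\end{align*}
where the last step is the strong Markov property at the first entrance to $[z-x-1,z-x+1]$. This is the first bound, with $C=U([-2,2])/c$. Using it twice,
\[
\E^x[I(g)^2]=2\,\E^x\Big[\int_0^\infty g(\xi_s)\,\E^{\xi_s}[I(g)]\,ds\Big]\leq 2C^2\|g\|_1^2.\qedhere
\]
\end{proof}

The right-hand sides of (T1) and (T2) are complementary, so it is enough to prove the two implications from right to left. The first is now immediate.

\begin{proof}[Proof of Theorem \ref{theorem}, Sufficiency of Integral Test]
Let $\int^\infty f(x)\,dx<\infty$. For each $n\in\N$ the variable $I(f1_{[-n,\infty)})$ has finite mean by Lemma \ref{moments}, so it is almost surely finite. Since $\inf_t\xi_t>-\infty$, it equals $I(f)$ for all large $n$. Hence $\P(I(f)<\infty)=1$.
\end{proof}

For the converse we need a lower bound on $\E^x[I(g)]$. An average over the starting point will be enough, and with the weight $\P(\xi_1>x)$ such a bound takes one line. The weight is suggested by renewal theory: for positive steps distributed as $\xi_1$, it is proportional to the density of the stationary delay (see Chapter XI of \cite{Feller}). We need only an inequality, and negative steps do not harm it.

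\begin{lemma}\label{telescope}
Let $g\geq0$ be an integrable Borel function with bounded support, and put $G(y)=\int_y^\infty g(z)\,dz$. Then
\begin{align*}
\int_0^1\E[G(\xi_s)]\,ds\leq\int_0^\infty\P(\xi_1>x)\,\E^x[I(g)]\,dx.
\end{align*}
\end{lemma}

\begin{proof}
Almost surely $s\mapsto G(\xi_s)$ is bounded and vanishes for large $s$. Therefore
\begin{align*}
\int_0^1G(\xi_s)\,ds&=\int_0^\infty\big(G(\xi_s)-G(\xi_{s+1})\big)\,ds\\
&\leq\int_0^\infty\!\!\int_0^\infty g(\xi_s+x)\,1_{\{\xi_{s+1}-\xi_s>x\}}\,dx\,ds.
\end{align*}
Now take expectations, noting that $\xi_{s+1}-\xi_s$ is independent of $\xi_s$ and has the law of $\xi_1$.
\end{proof}

Averaging loses nothing, because finiteness of $I(f)$ does not depend on the starting point. The first half of the next proof is the argument of Lemma 5 in \cite{DK}. The second half is an easy case of the Choquet--Deny theorem \cite{CD} on bounded harmonic functions.

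\begin{lemma}\label{constant}
The function $h(x)=\P^x(I(f)<\infty)$ is identically $0$ or identically $1$.
\end{lemma}

\begin{proof}
Paths are bounded on bounded time intervals, so Lemma \ref{moments} applied to the functions $f1_{[-n,n]}$ shows that, $\P^x$-almost surely, $\int_0^tf(\xi_s)\,ds<\infty$ for all $t$. Thus
\begin{align}\label{tail}
h(x)=\P^x\Big(\int_t^\infty f(\xi_s)\,ds<\infty\text{ for all large }t\Big).
\end{align}
Permuting the first $m$ of the iid pieces $(\xi_{j+s}-\xi_j)_{s\in[0,1]}$, $j=0,1,\dots$, does not change the path after time $m$. By the Hewitt--Savage law, $h$ takes only the values $0$ and $1$.

By \eqref{tail} and the Markov property, $h(x)=\E[h(x+\xi_t)]$ for all $t$. By Lemma \ref{moments} the probability measure $\int_0^1\P(\xi_t\in\cdot)\,dt\leq U$ has a density $q$, so averaging over $t\in[0,1]$ gives $h(x)=\int_\R h(y)q(y-x)\,dy$. Since translation is continuous in $L^1$, the function $h$ is continuous, and hence constant.
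\end{proof}

It remains to apply Lemma \ref{telescope} to normalized truncations of $f$.

\begin{proof}[Proof of Theorem \ref{theorem}, Necessity of Integral Test]
Let $\int^\infty f(x)\,dx=\infty$ and assume, for a contradiction, that $\P(I(f)<\infty)>0$. The numbers $a_n=\int_0^nf(x)\,dx$ are finite and tend to infinity. For $n$ so large that $a_n>0$, put
\begin{align*}
g_n=\frac{f1_{[0,n]}}{a_n},\qquad G_n(y)=\int_y^\infty g_n(z)\,dz.
\end{align*}
Then $\|g_n\|_1=1$, $0\leq G_n\leq1$, and $G_n\to1$ pointwise.

Fix $x\in\R$. By Lemma \ref{constant} we have $I(g_n)\leq I(f)/a_n\to0$ almost surely under $\P^x$. By Lemma \ref{moments} the sequence $I(g_n)$ is bounded in $L^2(\P^x)$, hence uniformly integrable, so $\E^x[I(g_n)]\to0$. Moreover, $\E^x[I(g_n)]\leq C$ for all $x$ and $n$, and $\int_0^\infty\P(\xi_1>x)\,dx=\E[\xi_1^+]<\infty$. Dominated convergence on both sides of Lemma \ref{telescope} now gives
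\begin{align*}
1=\lim_{n\to\infty}\int_0^1\E[G_n(\xi_s)]\,ds\leq\lim_{n\to\infty}\int_0^\infty\P(\xi_1>x)\,\E^x[I(g_n)]\,dx=0.
\end{align*}
This contradiction shows that $\P(I(f)<\infty)=0$.
\end{proof}

\end{document}
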